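\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathbf I}
\newcommand{\K}{\mathcal K}
\newcommand{\cyl}{\mathcal C}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tdis}{t_{\mathrm{dis}}}
\newcommand{\tent}{t_{\mathrm{ent}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[Sharp mixing times for noisy Bernoulli maps]{Sharp mixing times and cutoff for random walks accelerated by Bernoulli maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

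\begin{abstract}
We consider a random walk of step size $\epsilon$ on $\T^d$ whose steps alternate with a piecewise affine expanding Bernoulli map. When the cylinder sets are cubes, Iyer, Lu and Nolen proved that the mixing time is $O(\abs{\ln\epsilon})$, and conjectured that it equals $d\ln\epsilon/\ln p_{\max}+O(\ln\abs{\ln\epsilon})$. We prove this with an $O(1)$ error, for every non-singular noise with a logarithmic moment. When the cylinder sets are cuboids, we show that the mixing time is still of order $\abs{\ln\epsilon}$ and is determined by the noiseless dynamics, but that cutoff can fail. We also find sharp asymptotics, with Gaussian profiles, for the mixing time of baker's maps and for the dissipation time.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how long a random walk on the torus takes to equilibrate when a Bernoulli map is applied between its steps. Let $\varphi\colon\T^d\to\T^d$ preserve the Lebesgue measure $\pi$, let $\zeta,\zeta_1,\zeta_2,\dots$ be i.i.d.\ random vectors in $\R^d$, and for small $\epsilon>0$ set
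\begin{equation}\label{e:X}
X_{n+1}=\varphi(X_n)+\epsilon\zeta_{n+1}\pmod{\mathbb Z^d}.
\end{equation}
The distance to equilibrium and the \emph{mixing time} are
\[
\Delta_\epsilon(n)=\sup\,\norm{\operatorname{law}(X_n)-\pi}_\TV,\qquad
\tmix(\delta)=\min\{n:\Delta_\epsilon(n)\le\delta\},
\]
where the supremum runs over all initial laws. The process has \emph{cutoff} if $\tmix(\delta)/\tmix(\delta')\to1$ as $\epsilon\to0$, for all $\delta,\delta'\in(0,1)$.

Divide the unit cube into axis-parallel boxes $E_1,\dots,E_M$, with all sides shorter than $1$ and with volumes $p_1,\dots,p_M$. We call $\varphi$ a \emph{box map} if it sends each $E_i$ affinely onto the unit cube, and a \emph{cube map} if in addition every $E_i$ is a cube. When $d=1$ the two notions agree. Let $p_{\max}$ and $p_{\min}$ be the largest and smallest of the $p_i$.

Iyer, Lu and Nolen \cite[Theorem 1.1]{ILN} proved that $\tmix(1/2)\le C\abs{\ln\epsilon}$, with a non-explicit $C$, for cube maps satisfying a boundary condition. Their noise is Gaussian, or a limit of mixtures of even product kernels, and must be invariant under the orthogonal parts of the branches. They conjectured that
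\begin{equation}\label{e:conj}
\frac{d\ln\epsilon}{\ln p_{\max}}-C(\delta)\le\tmix(\delta)\le\frac{d\ln\epsilon}{\ln p_{\max}}+C(\delta)\ln(1+\abs{\ln\epsilon}),
\end{equation}
and proved the lower bound under a first moment condition. They also asked whether cutoff occurs, and what happens for cuboids and for baker's maps.

Our first result proves \eqref{e:conj} and removes the double logarithm. We call the noise \emph{admissible} if the law of $\zeta$ has a nonzero absolutely continuous part and $\E\ln(1+\abs\zeta)<\infty$. No symmetry, centering or positivity is required.

\begin{theorem}\label{t:cube}
Let $\varphi$ be a cube map and let the noise be admissible. For every $\delta\in(0,1)$ there is $C(\delta)$ such that, for all small $\epsilon$,
\begin{equation}\label{e:cube}
\Bigl|\tmix(\delta)-\frac{d\ln\epsilon}{\ln p_{\max}}\Bigr|\le C(\delta).
\end{equation}
In particular $X$ has cutoff with a bounded window. If $\E\abs\zeta^\alpha<\infty$ for some $\alpha>0$, then there are $C,\epsilon_0>0$ such that
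\begin{equation}\label{e:quant}
\tmix(\delta)\le\frac{d\ln\epsilon}{\ln p_{\max}}+C(1+\abs{\ln\delta})\qquad\text{for all }\delta\in(0,1),\ \epsilon<\epsilon_0.
\end{equation}
\end{theorem}

Neither condition in the definition of admissibility can be omitted (Remark~\ref{r:sharp}).

For general box maps we identify the mixing time with a quantity that does not involve the noise. Let $\I_B=\one_B/\pi(B)$, let $U_*$ be the push forward by $\varphi$, and put
\[
D_\epsilon(n)=\max_B\,\norm{U_*^n\I_B-1}_\TV .
\]
The maximum is over the cubes of the standard grid of mesh $1/\lceil1/\epsilon\rceil$, which we call \emph{grid cubes}. Let
\[
r=\max_i\,(\text{longest side of }E_i),\qquad \underline r=\max_i\,(\text{shortest side of }E_i).
\]

\begin{theorem}\label{t:box}
Let $\varphi$ be a box map and let the noise be admissible. For every $\eta>0$ there is $C\in\N$ such that, for all small $\epsilon$ and all $n\ge0$,
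\begin{equation}\label{e:compare}
\Delta_\epsilon(n+C)\le D_\epsilon(n)+\eta,\qquad D_\epsilon(n+C)\le\Delta_\epsilon(n)+\eta .
\end{equation}
Moreover, for every $\delta\in(0,1)$ there is $C(\delta)$ such that, for all small $\epsilon$,
\begin{equation}\label{e:box}
\frac{\ln\epsilon}{\ln\underline r}-C(\delta)\le\tmix(\delta)\le\frac{\ln\epsilon}{\ln r}+C(\delta).
\end{equation}
\end{theorem}

For cube maps $r=\underline r=p_{\max}^{1/d}$, so \eqref{e:box} contains \eqref{e:cube}. One might hope that cutoff extends to all box maps. It does not.

\begin{theorem}\label{t:nocutoff}
For every $d\ge3$ there is a box map of $\T^d$ such that, for every admissible noise,
\[
\limsup_{\epsilon\to0}\frac{\tmix(1/4)}{\tmix(0.99)}\ge\frac{48}{47}.
\]
\end{theorem}

We next turn to two-sided Bernoulli shifts. Given a cube map $\varphi$, choose affine maps $g_i\colon[0,1]\to[0,1]$ with slopes $\pm p_i$ whose images tile $[0,1]$. The associated \emph{baker's map} of $\T^d\times\T$ is
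\begin{equation}\label{e:baker}
\Phi(x,y)=(\varphi(x),g_i(y))\qquad\text{for }x\in E_i,\ y\in[0,1).
\end{equation}
Let $z_\delta$ be the level that a standard Gaussian exceeds with probability $\delta$, and define
\[
h=-\sum_ip_i\ln p_i,\qquad\sigma^2=\sum_ip_i(h+\ln p_i)^2,\qquad
\tent(L,\delta)=\frac Lh+z_\delta\,\sigma\sqrt{\frac L{h^3}} .
\]

\begin{theorem}\label{t:baker}
For the map $\Phi$, with admissible noise in $\R^{d+1}$, and every $\delta\in(0,1)$,
\[
\tmix(\delta)=\frac{d\ln\epsilon}{\ln p_{\max}}+\tent(\abs{\ln\epsilon},\delta)+o\bigl(\abs{\ln\epsilon}^{1/2}\bigr).
\]
If all $p_i$ are equal, the error is $O(1)$. In particular, the standard and the folded baker's maps have $\tmix(\delta)=2\abs{\log_2\epsilon}+O(1)$.
\end{theorem}

Our last result concerns the \emph{dissipation time} $\tdis(\delta)$. This is the first $n$ for which the $n$-step transition operator has norm at most $\delta$ on $\dot L^2$, the space of mean zero functions in $L^2(\pi)$. For compactly supported noise, \cite[Theorem 1.5]{ILN} places it between $d\ln\epsilon/\ln p_{\min}-O(1)$ and $d\ln\epsilon/\ln p_{\max}+O(1)$. Neither bound is sharp unless the two coincide.

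\begin{theorem}\label{t:dis}
For a cube map with admissible noise, and every $\delta\in(0,1)$,
\[
\tdis(\delta)=\tent(d\abs{\ln\epsilon},\delta^2)+o\bigl(\abs{\ln\epsilon}^{1/2}\bigr).
\]
If all $p_i$ are equal, the error is $O(1)$.
\end{theorem}

Sharp constants were previously known for linear maps, where Fourier series apply \cite{FW}, \cite[Appendix A]{ILN}. Bounds on the dissipation time of general mixing maps appear in \cite{FNW,FI}, and a logarithmic bound for a family of piecewise linear hyperbolic maps in \cite{ELM}. Iyer and Nolen \cite{IN} refined the minorization of \cite{ILN} to a time depending on the starting point, in order to prove residual diffusivity (see also \cite{CIN}). Spectral stability of expanding maps under noise is studied in \cite{BY}, and Blank and Keller \cite{BK} showed that noise can create traps near periodic turning points. Entropic times such as $\tent$ are familiar from sparse random Markov chains \cite{BCS}.

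\medskip
The idea behind Theorem~\ref{t:cube} is as follows. The proof in \cite{ILN} uses a Doeblin minorization by $\pi$. Each attempt takes $O(\abs{\ln\epsilon})$ steps, so repeating it loses the constant. We instead minorize by densities that vary only on scales much larger than $\epsilon$. Each attempt now takes $O(1)$ steps. After one success the noise has little further effect, because the map keeps enlarging the scale of the density. To obtain this minorization for general noise, in spite of the traps, we follow a box whose ratio of perimeter to volume decreases at every step.

The following questions are not settled here.
\begin{enumerate}
\item Does every box map of $\T^2$ have cutoff?
\item When $\underline r<r$, Theorem~\ref{t:box} gives no closed formula for the mixing time. Does $\tmix(\delta)/\abs{\ln\epsilon}$ always converge?
\end{enumerate}

\subsection*{Plan of this paper}
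Section~\ref{s:notation} fixes notation. The upper bounds in Theorems~\ref{t:cube} and~\ref{t:box} are proved in Section~\ref{s:upper}, and the lower bounds in Section~\ref{s:lower}. Sections~\ref{s:nocutoff}, \ref{s:baker} and~\ref{s:dis} contain the proofs of Theorems~\ref{t:nocutoff}, \ref{t:baker} and~\ref{t:dis}. Appendix~\ref{s:nonlinear} treats Bernoulli maps with nonlinear branches.

\section{Notation and Preliminaries}\label{s:notation}

Throughout, $\abs\cdot$ is the maximum norm on $\R^d$, and $\norm\mu_\TV=\frac12\abs\mu(\T^d)$. We identify a density $f$ with the measure $f\pi$. Constants may depend on the map and on the law of the noise, but never on $\epsilon$ or on the initial law.

\subsection{Box maps and cylinder sets.}
Let $Q=[0,1]^d$ and let $\psi_i\colon Q\to E_i$ be the affine inverse branches. The linear part of $\psi_i$ is a diagonal matrix times a permutation matrix. We have $\varphi=\psi_i^{-1}$ on the interior $E_i^\circ$. On the boundaries of the $E_i$ any measurable definition of $\varphi$ is allowed, and the same applies to the choice of $i$ in \eqref{e:baker}.

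For a word $s=(s_1,\dots,s_n)$ of length $\abs s=n$, put $\psi_s=\psi_{s_1}\circ\dots\circ\psi_{s_n}$. The \emph{cylinder set} $\cyl_s=\psi_s(Q)$ is a box of volume $p_s=p_{s_1}\cdots p_{s_n}$, and
\begin{equation}\label{e:U}
U_*^nf=\sum_{\abs s=n}p_s\,f\circ\psi_s,\qquad U_*\I_{\cyl_{(s_1,\dots,s_n)}}=\I_{\cyl_{(s_2,\dots,s_n)}} .
\end{equation}

The total volume of the large cylinder sets of order $n$ is
\[
F_\epsilon(n)=\sum_{\abs s=n,\ p_s\ge\epsilon}p_s .
\]
It is nonincreasing in $n$, vanishes when $p_{\max}^n<\epsilon$, and satisfies
\begin{equation}\label{e:Fshift}
F_{\Lambda\epsilon}(n)\ge F_\epsilon(n+m)\qquad\text{if }\Lambda p_{\max}^m\le1 .
\end{equation}
Under the weights $p_s$, the quantity $-\ln p_s$ is a sum of $n$ i.i.d.\ variables with mean $h$ and variance $\sigma^2$. If $\sigma>0$, the central limit theorem gives
\begin{equation}\label{e:CLT}
F_\epsilon(n)\to\delta\qquad\text{as }\epsilon\to0\text{ with }n=\tent(\abs{\ln\epsilon},\delta)+O(1).
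\end{equation}
If $\sigma=0$, then $F_\epsilon(n)$ equals $1$ for $n\le\abs{\ln\epsilon}/h$, and $0$ otherwise.

\subsection{Functions of bounded variation.}
Let $V(f)=\sum_j\abs{\partial_jf}(\T^d)$, and let $V^\circ(f)=\sum_j\abs{\partial_jf}((0,1)^d)$ be the variation in the open cube. For a box $B$ with sides $L_1,\dots,L_d<1$ we have
\[
V(\I_B)=2H(B),\qquad\text{where }H(B)=\sum_j1/L_j .
\]
We use the standard inequalities
\begin{equation}\label{e:BV}
\norm{f(\cdot-v)-f}_{L^1}\le\abs v\,V(f),\qquad\norm{f-\bar f}_{L^1}\le\ell\,V(f),
\end{equation}
where $\bar f$ is obtained by averaging $f$ over the cubes of a grid of mesh $\ell$.

Along an axis-parallel line, the jump of $f$ across $\partial Q$ is at most the variation of $f$ on the rest of that line. Hence $V^\circ\le V\le2V^\circ$. A change of variables gives $V^\circ(p_if\circ\psi_i)\le r\sum_j\abs{\partial_jf}(E_i^\circ)$, and so $V^\circ(U_*f)\le rV^\circ(f)$. This is the simplest case of the Lasota--Yorke inequality \cite{LY}. For a probability density $f$ we conclude, using \eqref{e:BV} with $\ell=1$, that
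\begin{equation}\label{e:LY}
V(U_*^nf)\le2r^nV(f),\qquad\norm{U_*^nf-1}_\TV\le r^nV(f).
\end{equation}
Grid cubes have $V(\I_B)\le4d/\epsilon$, so
\begin{equation}\label{e:D}
D_\epsilon(n)\le4d\,r^n/\epsilon .
\end{equation}

\subsection{The noise.}
Let $\nu$ be the law of $\zeta$, assumed admissible, and let $\K$ be convolution on $\T^d$ with the law of $\epsilon\zeta$. The law of $X_n$ evolves by $T_*=\K U_*$. These operators are contractions in total variation and in $L^2$. In particular $\Delta_\epsilon$ and $D_\epsilon$ are nonincreasing. By admissibility,
\begin{equation}\label{e:split}
\nu=\theta\nu_0+(1-\theta)\nu_1,
\end{equation}
where $\theta\in(0,1)$, $\nu_0$ is uniform on a bounded set of positive measure, and $\nu_1$ is a probability measure.

The operator $\K$ multiplies the $k$-th Fourier coefficient by $\hat\nu(\epsilon k)$. By \eqref{e:split} and the Riemann--Lebesgue lemma, $b=b(\kappa)=\sup_{\abs\omega\ge\kappa}\abs{\hat\nu(\omega)}^2<1$ for every $\kappa>0$. If $P_L$ projects onto the frequencies $\abs k\le\kappa/\epsilon$ and $P_H=1-P_L$, then
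\begin{equation}\label{e:Fourier}
\norm{\K f}_{L^2}^2\le\norm{P_Lf}_{L^2}^2+b\,\norm{P_Hf}_{L^2}^2 .
\end{equation}

\begin{remark}\label{r:sharp}
If $\nu$ is discrete, then $\Delta_\epsilon\equiv1$. To see that the logarithmic moment is needed, take $\varphi(x)=2x$ and $\zeta_k=R_kW_k$. Here $W_k$ is uniform on $[-1,1]$, and $R_k\ge1$ is independent of $W_k$ with $\E\ln R_k=\infty$. Conditioning on the $R_k$ in $X_n=2^nX_0+\epsilon\sum_{k\le n}2^{n-k}\zeta_k$ gives
\[
\Delta_\epsilon(n)\le\E\min\Bigl\{1,\bigl(\epsilon2^n\max_{k\le n}2^{-k}R_k\bigr)^{-1}\Bigr\}.
\]
By the Borel--Cantelli lemma $\sup_k2^{-k}R_k=\infty$ almost surely. Therefore $\tmix(\delta)-\abs{\log_2\epsilon}\to-\infty$, and \eqref{e:cube} fails.
\end{remark}

\section{Upper Bounds on the Mixing Time.}\label{s:upper}

\subsection{Proof of the upper bounds (Theorems~\ref{t:cube} and~\ref{t:box}).}
Call a probability density $f$ \emph{$\kappa$-regular} if $V(f)\le\kappa/\epsilon$, and set
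\[
e_k(\kappa)=\E\min\{1,\kappa r^k\abs\zeta\},\qquad e(\kappa)=\sum_{k\ge1}e_k(\kappa).
\]
We have $\sum_k\min\{1,r^kt\}\le C(1+\ln(1+t))$. So the logarithmic moment and dominated convergence show that $e(\kappa)\to0$ as $\kappa\to0$.

The first lemma says that regular densities hardly feel the noise. It is a variant of \cite[Lemma 4.1]{ILN}, which treats functions that are constant on cylinder sets.

\begin{lemma}\label{l:stable}
If $f$ is $\kappa$-regular, then for all $n\ge0$,
\[
\norm{T_*^nf-U_*^nf}_\TV\le\sum_{k=1}^ne_k(\kappa)\min\{1,2\Delta_\epsilon(n-k)\}\le e(\kappa).
\]
\end{lemma}

The second lemma produces a regular component in bounded time.

\begin{lemma}\label{l:seed}
For every $\kappa>0$ there are $m\in\N$ and $c,\epsilon_0\in(0,1)$ with the following property. For every $\epsilon<\epsilon_0$ and $x\in\T^d$ there is a $\kappa$-regular density $f$ with $T_*^m\delta_x\ge cf$.
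\end{lemma}

We first deduce the upper bounds, and then prove the two lemmas.

\begin{proof}[Proof of the upper bounds]
Fix $\kappa\in(0,1]$, and take $m,c,\epsilon_0$ from Lemma~\ref{l:seed}. If $f$ is $\kappa$-regular, then by \eqref{e:BV} it lies within $\kappa$ of a convex combination of the densities $\I_B$ of grid cubes. Together with \eqref{e:LY} this gives
\[
\norm{U_*^nf-1}_\TV\le u(n):=\min\{1,\ D_\epsilon(n)+\kappa,\ r^n/\epsilon\}.
\]
Write $T_*^m\delta_x=cf+(1-c)\mu$, where $\mu$ is a probability measure. Apply $T_*^n$, use Lemma~\ref{l:stable}, and take the supremum over $x$. The result is
\begin{equation}\label{e:renewal}
\Delta_\epsilon(n+m)\le(1-c)\Delta_\epsilon(n)+c\,u(n)+c\sum_{k=1}^ne_k(\kappa)\min\{1,2\Delta_\epsilon(n-k)\}.
\end{equation}
Since $D_\epsilon$ is nonincreasing, iterating \eqref{e:renewal} yields
\[
\Delta_\epsilon(n+jm)\le(1-c)^j+D_\epsilon(n)+\kappa+e(\kappa).
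\]
Choose $\kappa$ with $\kappa+e(\kappa)\le\eta/2$, and then $j$ with $(1-c)^j\le\eta/2$. This proves the first inequality in \eqref{e:compare}. Taking $\eta=\delta/2$ and using \eqref{e:D} gives the upper bounds in \eqref{e:box} and \eqref{e:cube}.

Now suppose $\E\abs\zeta^\alpha<\infty$, where we may assume $\alpha\le1$. Then $e_k(\kappa)\le\kappa^\alpha r^{\alpha k}\E\abs\zeta^\alpha$, so we can fix $\kappa$ such that $2\sum_ke_k(\kappa)r^{-\alpha k/2}\le1/4$. Choose $\gamma\in(0,\alpha/2]$ with $r^{\gamma m}\ge1-c/2$, and put $w(n)=(r^n/\epsilon)^\gamma$. Note that $u\le w$.

We claim that $\Delta_\epsilon(n)\le4w(n)$ for all $n$. For $n<m$ this holds because $w(n)\ge1/2$. If it holds at all times before $n+m$, then \eqref{e:renewal} gives
\[
\Delta_\epsilon(n+m)\le4w(n)\Bigl(1-c+\frac c4+\frac c4\Bigr)\le4w(n+m).
\]
The claim follows by induction, and it implies \eqref{e:quant}.
\end{proof}

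\subsection{Regular densities (Lemma~\ref{l:stable}).}
\begin{proof}[Proof of Lemma~\ref{l:stable}]
We use the telescoping identity
\begin{equation}\label{e:Duhamel}
T_*^nf-U_*^nf=\sum_{k=1}^nT_*^{n-k}(\K-1)U_*^kf .
\end{equation}
By \eqref{e:BV} and \eqref{e:LY}, the density $U_*^kf$ is within $\min\{1,\kappa r^k\abs v\}$ in total variation of its translate by $\epsilon v$. Hence $\norm{(\K-1)U_*^kf}_\TV\le e_k(\kappa)$. This function has mean zero, so it equals $\lambda(\mu-\mu')$ for probability measures $\mu,\mu'$ and some $0\le\lambda\le e_k(\kappa)$. Finally, $\norm{T_*^{n-k}(\mu-\mu')}_\TV\le\min\{1,2\Delta_\epsilon(n-k)\}$.
\end{proof}

\subsection{Growing a box (Lemma~\ref{l:seed}).}
If $\nu$ has a density that is bounded below on compact sets, then Lemma~\ref{l:seed} is immediate. One takes $m=1$, and $f$ uniform on a cube of side $2d\epsilon/\kappa$ centered at $\varphi(x)$. General noise needs an argument. For instance, the tent map followed by the shift by $-\epsilon$ sends $[-\epsilon,\epsilon]$ into itself, so noise concentrated near $-1$ can hold the process there for a long time.

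The next lemma shows that cutting a box cannot make all of its images worse. It is in the spirit of the evolving sets of \cite{MP}.

\begin{lemma}\label{l:cut}
Let $B\subset\T^d$ be an open box with all sides shorter than $1-r$. There is an $i$ such that $B'=\varphi(B\cap E_i^\circ)$ is a nonempty box with $H(B')\le H(B)$.
\end{lemma}

\begin{proof}
Two open arcs of total length less than $1$ have connected intersection. So every nonempty set $A_i=B\cap E_i^\circ$ is a box, and we sum over these below. Let $L_j$, $L_{ij}$ and $r_{ij}$ be the sides of $B$, $A_i$ and $E_i$ in direction $j$. Then $H(\varphi(A_i))=\sum_jr_{ij}/L_{ij}$.

The number $\pi(A_i)/L_{ij}$ is the measure of the set of lines in direction $j$ that meet $A_i$. For any one such line, the $r_{ij}$ of the sets $E_i^\circ$ that it meets add up to at most $1$. Integrating over the lines that meet $B$ gives
\[
\sum_ir_{ij}\frac{\pi(A_i)}{L_{ij}}\le\frac{\pi(B)}{L_j}.
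\]
Summing over $j$, we get $\sum_i\pi(A_i)H(\varphi(A_i))\le\pi(B)H(B)$. Since $\sum_i\pi(A_i)=\pi(B)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:seed}]
Put $\beta=(4d)^{-d}p_{\min}/4$. By the Lebesgue density theorem there are $\vartheta>0$, an open cube $Q_0\subset\R^d$ with side $a$ and center $v_0$, and a set $S\subset Q_0$, such that $\nu\ge\vartheta\one_S\,dx$ and $Q_0\setminus S$ has measure at most $\beta a^d$. Let $\ell=a\epsilon$.

We claim that for each $n\ge1$ there are $c_n,C_n>0$ such that the following holds for all small $\epsilon$, uniformly in $x$. There are an open box $B_n$ with sides at most $C_n\epsilon$, and a set $G_n\subset B_n$, with
\begin{equation}\label{e:induct}
T_*^n\delta_x\ge\frac{c_n}{\epsilon^d}\one_{G_n},\qquad
\pi(B_n\setminus G_n)\le\beta\ell^d,\qquad
\frac1{H(B_n)}\ge\frac{(n+1)\ell}{2d}.
\end{equation}
Moreover $G_n=B_n$ when $n\ge2$.

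For $n=1$ take $B_1=\varphi(x)+\epsilon Q_0$ and $G_1=\varphi(x)+\epsilon S$. Given $B_n$ and $G_n$, take $i$ and $B'$ from Lemma~\ref{l:cut}, and let $G'=\varphi(G_n\cap E_i^\circ)$. Then
\[
U_*\one_{G_n}\ge p_{\min}\one_{G'},\qquad\pi(B'\setminus G')\le\beta\ell^d/p_{\min}.
\]
Every side of $B'$ is at least $1/H(B')\ge\ell/d$ and at most $C_n\epsilon/p_{\min}$. All these sets have diameter $O(\epsilon)$, so we may regard them as subsets of $\R^d$.

Let $B_{n+1}$ be the box concentric with $B'+\epsilon v_0$ whose sides are longer by $\ell/2$. For $y\in B_{n+1}$, the cube $y-\epsilon Q_0$ contains a cube of side $\ell/2$ centered at a point of $B'$. It therefore meets $B'$ in measure at least $(\ell/4d)^d$. Removing $B'\setminus G'$ and $y-\epsilon(Q_0\setminus S)$ leaves at least half of this amount, by the choice of $\beta$. Hence
\[
\K\one_{G'}(y)\ge\frac{\vartheta}{\epsilon^d}\,\pi\bigl(G'\cap(y-\epsilon S)\bigr)\ge\frac\vartheta2\Bigl(\frac a{4d}\Bigr)^d\qquad\text{for }y\in B_{n+1}.
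\]
This gives the first two parts of \eqref{e:induct} at time $n+1$, with $G_{n+1}=B_{n+1}$. The function $(L_j)\mapsto(\sum_j1/L_j)^{-1}$ is concave and homogeneous of degree one, hence superadditive. Thus $1/H(B_{n+1})\ge1/H(B')+\ell/(2d)$, which gives the third part.

Finally choose $m\ge2$ with $4d/((m+1)a)\le\kappa$. Then $f=\I_{B_m}$ is $\kappa$-regular. Since $\pi(B_m)\ge(\ell/d)^d$, we have $T_*^m\delta_x\ge c_m(a/d)^df$.
\end{proof}

\section{Lower Bounds on the Mixing Time.}\label{s:lower}

As in \cite[Section 4]{ILN}, we start the process on a slowly expanding cylinder set. Lemma~\ref{l:stable} lets us do so for any admissible noise.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{t:cube} and~\ref{t:box}]
Given $\eta>0$, choose $\kappa$ with $e(\kappa)\le\eta$, and $n_0$ with $4d\,r^{n_0}\le\kappa/2$. For a grid cube $B$, the density $U_*^{n_0}\I_B$ is $\kappa$-regular by \eqref{e:LY}. Lemma~\ref{l:stable} then gives $D_\epsilon(n+n_0)\le\Delta_\epsilon(n)+\eta$, which completes the proof of \eqref{e:compare}.

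Label the boxes so that the shortest side of $E_1$ is $\underline r$. Let $N=\lfloor\ln\epsilon/\ln\underline r\rfloor$ and $Z_n=\psi_1^n(Q)$. All sides of $Z_n$ are at least $\underline r^{\,n}$, so $f=\I_{Z_{N-n_0}}$ is $\kappa$-regular. For fixed $l$ and small $\epsilon$, Lemma~\ref{l:stable} and \eqref{e:U} give
\begin{equation}\label{e:slow}
\norm{T_*^{N-n_0-l}f-\I_{Z_l}}_\TV\le\eta .
\end{equation}
Hence $\Delta_\epsilon(N-n_0-l)\ge1-p_1^l-\eta$. This exceeds $\delta$ if $\eta$ is small and $l$ is large.
\end{proof}

\section{A Bernoulli Map Without Cutoff.}\label{s:nocutoff}

We build a map whose slowest initial conditions must pass through a coin toss, which sends the process along either a slow or a fast route. Routes of different speeds also underlie Aldous's example of a chain without cutoff (see \cite[Chapter 18]{LP}). The difficulty here is to prevent the initial condition from deciding the toss.

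\subsection{The map.}
Write $(x,y,z)\in[0,1)^3$ in base $4$. We call the digits $1$ and $2$ \emph{middle}. To \emph{flip} a digit $u$ is to replace it by $3-u$, which does not change whether it is middle. The map $\varphi$ deletes the first four digits of $x$ and the first two digits of $y$. It acts on $z$ by one of three kinds of step.
\begin{itemize}
\item \emph{Slow.} If the first digit of $z$ is middle and $y<1/16$, delete one digit.
\item \emph{Medium.} If $z$ begins with $00$, delete two digits.
\item \emph{Fast.} In all other cases, delete four digits.
\end{itemize}
If one of the deleted digits of $z$ was middle and $x<1/2$, all remaining digits of $z$ are then flipped. These rules depend only on the deleted digits, so $\varphi$ is a box map. For $d>3$ we let $\varphi$ delete four digits from each extra coordinate, and the proof below is unchanged.

\subsection{Proof of Theorem~\ref{t:nocutoff}.}
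Let $\epsilon=4^{-K}$, where $K$ is a large multiple of $64$. We will show that
\begin{equation}\label{e:gap}
D_\epsilon\Bigl(\frac{3K}4-1\Bigr)\ge\frac7{16},\qquad D_\epsilon\Bigl(\frac{47K}{64}\Bigr)\le0.98 .
\end{equation}
By \eqref{e:compare} with $\eta=0.01$, this gives $\tmix(1/4)\ge48K/64-C$ and $\tmix(0.99)\le47K/64+C$, which proves the theorem.

Iterate $\varphi$ from a uniform point of a grid cube. The first $K$ digits of each coordinate are prescribed, and the others are independent and uniform. At each step, call the event $\{x<1/2\}$ the \emph{coin} and the event $\{y<1/16\}$ the \emph{gate}. The first $K/4$ steps read only prescribed digits. After step $K/4$, each coin is fair and independent of the initial $y,z$ and of the earlier coins. After step $K/2$, each gate has probability $1/16$ and is independent of the initial $x,z$ and of the earlier gates.

\emph{Step 1: The first bound in \eqref{e:gap}.} Prescribe $K$ zeros for $y$. For $z$, prescribe $K/2$ ones followed by $K/2$ zeros. The first $K/2$ steps are slow, and the last of them uses a fair coin. So with probability $1/2$ the remaining $K/2$ prescribed digits of $z$ are zeros after these steps. In that case the next $K/4-1$ steps are medium, and at time $3K/4-1$ the coordinate $z$ begins with $00$. This event has Lebesgue measure $1/16$, and the bound follows.

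\emph{Step 2: Reduction to an expectation.} Fix any grid cube $B$, and let $\tau$ be the number of steps needed to delete the first $K$ digits of $z$. Let $n\ge K/2$. The event $\{\tau\le n\}$ is a union of cylinder sets of order $n$. Each of these fixes at least $K$ digits of every coordinate, so it lies either inside or outside $B$, up to null sets. By \eqref{e:U},
\[
\norm{U_*^n\I_B-1}_\TV\le\Prob(\tau>n).
\]
Since $46/47<0.98$, Markov's inequality reduces the second bound in \eqref{e:gap} to
\begin{equation}\label{e:tau}
\E\tau\le\tfrac{23}{32}K+1 .
\end{equation}

\emph{Step 3: Proof of \eqref{e:tau}.} Give each position $k\le K$ of $z$ the \emph{cost} $1$, $\frac12$ or $\frac14$, according to whether it is deleted by a slow, medium or fast step. Then $\tau-1$ is at most the total cost. If no middle digit in a position $k\le K$ survives the first $K/4$ steps, the total cost is at most $\frac K4+\frac12\cdot\frac{3K}4=\frac58K$.

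Otherwise let $k_*\le K$ be the first surviving middle position. Let $t\ge K/4$ be the number of steps before the one that deletes $k_*$, and let $j$ be the number of digits that these $t$ steps delete. In steps $K/4+1,\dots,t$ no middle digit is deleted, so these steps are not slow and ignore the coins and gates. Thus $t$ and $j$ are deterministic, and
\[
K\ge j\ge\tfrac K4+2\bigl(t-\tfrac K4\bigr).
\]
In particular $t\le5K/8$. The first $j$ positions cost $t$ in total. Now let $j<k\le K$.

Suppose position $k$ is not middle. If $k<k_*$, it is deleted together with $k_*$ by a fast step. If $k>k_*$, let $k'$ be the last middle position before $k$. Either $k$ and $k'$ are deleted together, by a fast step, or the step deleting $k'$ flips position $k$ according to a fresh fair coin. In the second case position $k$ is not flipped again, so it is a zero when deleted with conditional probability $1/2$. In all cases its expected cost is at most $\frac12\cdot\frac12+\frac12\cdot\frac14=\frac38$.

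Suppose position $k$ is middle. It costs $\frac14$, plus $\frac34$ if it is deleted by a slow step. It is the leading digit at the start of at most one step. So the probability that a slow step later than step $K/2$ deletes it is at most $1/16$, and $\frac14+\frac34\cdot\frac1{16}\le\frac38$. At most $(K/2-t)^+$ positions $k>j$ are deleted by the earlier slow steps.

The expected total cost is therefore at most
\[
t+\frac38(K-j)+\frac34\Bigl(\frac K2-t\Bigr)^+\le\frac{15}{32}K+\frac t4+\frac34\Bigl(\frac K2-t\Bigr)^+ .
\]
The right side is convex in $t$. It equals $\frac{23}{32}K$ at $t=K/4$ and $\frac{20}{32}K$ at $t=5K/8$. This proves \eqref{e:tau}.\qed

\section{Mixing Time Bounds for Baker's Maps.}\label{s:baker}

In this section $\Delta_\epsilon$, $T_*$, $U_*$ and $\nu$ refer to the chain on $\T^{d+1}$. We write $p=p_{\max}$, $N=\lfloor d\ln\epsilon/\ln p\rfloor$ and $N_*=\lfloor2\ln\epsilon/\ln p\rfloor$. Denote the noise by $(\zeta_n,\xi_n)\in\R^d\times\R$, and let $I_n$ be the index of the cube containing $X_n$. Then $X$ solves \eqref{e:X} with admissible noise, and $Y_{n+1}\in[0,1)$ is the fractional part of $g_{I_n}(Y_n)+\epsilon\xi_{n+1}$.

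We say that $Y$ \emph{wraps} at time $n+1$ if this last sum lies outside $[0,1)$. Put $g_{j,n}=g_{I_{n-1}}\circ\dots\circ g_{I_j}$. If there is no wrap at the times in $(j,n]$, then
\begin{equation}\label{e:track}
\abs{Y_n-g_{j,n}(Y_j)}\le\epsilon\sum_{k=j+1}^np^{n-k}\abs{\xi_k}.
\end{equation}

A law on $\T^d\times\T$ is \emph{balanced} if its first marginal is uniform. This property is preserved by $\Phi$ and by convolution with any probability measure. For a balanced initial law and any fixed noise sequence, induction shows that $X_n$ is uniform and independent of $I_0,\dots,I_{n-1}$. Hence the $I_n$ are i.i.d.\ with law $(p_i)$, and are independent of the noise. We also note that, by disintegration, one can change the first marginal of a law at a total variation cost equal to the distance between the old and new marginals.

\subsection{Proof of Theorem~\ref{t:baker}.}
The $x$ coordinate mixes at time $N$. After that, the $y$ coordinate records fresh symbols until they determine it to accuracy $\epsilon$. Wraps disturb this picture, and the following lemma, proved in Section~\ref{s:wrap}, controls them.

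\begin{lemma}\label{l:wrap}
For every $\eta>0$ there is $m\in\N$ such that, for all small $\epsilon$ and all balanced initial laws, the probability that $Y$ wraps at some time in $(m,N_*]$ is at most $\eta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:baker}]
We show that for each $\eta>0$ there is $C$ such that, for small $\epsilon$ and all $k\ge0$,
\begin{equation}\label{e:profile}
\Delta_\epsilon(N+k+C)\le F_\epsilon(k)+5\eta,\qquad
\Delta_\epsilon(N+k-C)\ge F_\epsilon(k+C)-6\eta .
\end{equation}
The theorem then follows from \eqref{e:CLT} and the sentence after it. Since $F_\epsilon(k)=0$ when $p^k<\epsilon$, we may assume $k\le1+\ln\epsilon/\ln p$. All times at which we use Lemma~\ref{l:wrap} are then less than $N_*$.

\emph{Step 1: The upper bound.} By Theorem~\ref{t:cube}, the law at time $N+O(1)$ is within $\eta$ of a balanced law. So it suffices to show that a balanced initial law comes within $F_\epsilon(k)+4\eta$ of $\pi$ in $k+O(1)$ steps.

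Let $Y_0'$ be an independent uniform point, and drive $Y'$ by the same $X$ and the same noise as $Y$. Then $(X_n,Y_n')$ is uniform for every $n$. Take $m$ from Lemma~\ref{l:wrap}. Choose $m_1$ such that $(1-\theta)^{m_1}\le\eta$, and such that $\nu_0$ in \eqref{e:split} is within $\eta$ of its translates by vectors of norm at most $p^{m_1}$. Let $n_1=m+k+m_1$. Outside an event of probability $F_\epsilon(k)+2\eta$, neither $Y$ nor $Y'$ wraps in $(m,N_*]$, and $p_{I_m}\cdots p_{I_{m+k-1}}<\epsilon$. In that case
\[
\abs{Y_n-Y_n'}\le p^{m_1}\epsilon\qquad\text{for }n_1\le n\le N_* .
\]

Realize \eqref{e:split} by marking each time independently with probability $\theta$, and drawing the noise from $\nu_0$ at marked times and from $\nu_1$ otherwise. Let $J$ be the first marked time after $n_1$. With probability at least $1-F_\epsilon(k)-3\eta$ we have $J\le n_1+m_1$ and $\abs{Y_{J-1}-Y'_{J-1}}\le p^{m_1}\epsilon$. Condition on the marks and on both paths before time $J$. On this event the conditional laws of $(X_J,Y_J)$ and $(X_J,Y_J')$ are within $\eta$ of each other, and so are the conditional laws at time $n_1+m_1$. Averaging gives the required bound.

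\emph{Step 2: The lower bound.} Recall that $p_1=p$, and choose $l$ with $p^l\le\eta$. By \eqref{e:slow}, some initial law is carried in $N-n_0-l$ steps to within $\eta$ of a law $\mu$ with first marginal $\I_{Z_l}$. We restart the clock at this time.

The law $\mu$ is a balanced law conditioned on $\{X_0\in Z_l\}$. Under that balanced law, this event and $\Omega=\{I_0=\dots=I_{l-1}=1\}$ both have probability $p^l$. The probability of their symmetric difference tends to $0$ with $\epsilon$, because $\varphi$ is continuous almost everywhere. So, at a further cost $\eta$, we may condition on $\Omega$ instead. Given $\Omega$, the noise has its usual law, and the word $(I_l,\dots,I_{l+k-1})$ equals $s$ with probability $p_s$.

Let $n=l+k$, and take $m$ from Lemma~\ref{l:wrap} with $\eta p^l$ in place of $\eta$. The series $\sum_jp^j\abs{\xi_j}$ converges almost surely, by the logarithmic moment. Hence there is $R$, independent of $n$ and $\epsilon$, such that the following has conditional probability at least $1-2\eta$: there is no wrap in $(m,N_*]$, and $\sum_{j=1}^np^{n-j}\abs{\xi_j}\le R$.

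If $Y$ wraps at time $j$, then $Y_j$ is within $\epsilon\abs{\xi_j}$ of $\{0,1\}$. Apply \eqref{e:track} from the last wrap up to time $n$, or from time $0$ if there is none. On the event above, $Y_n$ is then within $R\epsilon$ of
\[
A_s=g_{0,n}([0,1])\cup\bigcup_{1\le j\le\min\{m,n\}}g_{j,n}(\{0,1\}).
\]
On $\Omega$ this set depends only on the word $s$. It consists of an interval of length $p^lp_s$ and at most $2m$ points.

Let $\Lambda=2R(2m+1)/\eta$, and let $A$ be the $R\epsilon$-neighborhood of the union of the $A_s$ with $p_s\ge\Lambda\epsilon$. There are at most $1/(\Lambda\epsilon)$ such words, so $A$ has measure at most $p^l+\eta\le2\eta$. On the other hand, $\Prob(Y_n\in A\mid\Omega)\ge F_{\Lambda\epsilon}(k)-2\eta$. Collecting the errors gives
\[
\Delta_\epsilon(N-n_0+k)\ge F_{\Lambda\epsilon}(k)-6\eta,
\]
and \eqref{e:Fshift} completes the proof of \eqref{e:profile}.
\end{proof}

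\subsection{Leaving the boundary (Lemma~\ref{l:wrap}).}\label{s:wrap}
\begin{proof}[Proof of Lemma~\ref{l:wrap}]
Let $\rho_n=\min\{Y_n,1-Y_n\}$. Choose $k_0$ with $2\sum_{k>k_0}p^k\le\eta/4$, and then $R_0$ with $k_0\Prob(\abs{\xi_1}>R_0)\le\eta/4$. Put $R=k_0R_0p_{\min}^{-k_0}$.

\emph{Step 1: There is $m$ with $\Prob(\rho_m\le R\epsilon)\le\eta/4$.} Let $f$ be a balanced density in $L^2$. For almost every $x$, the Fourier coefficients of $f(x,\cdot)$ have modulus at most $1$. Parseval's identity in $x$ therefore gives $\norm{P_Lf}_{L^2}^2\le2\kappa/\epsilon+1$. Applying this and \eqref{e:Fourier} to $U_*f$, we get
\begin{equation}\label{e:Nash}
\norm{T_*f}_{L^2}^2\le b\,\norm f_{L^2}^2+(1-b)(2\kappa/\epsilon+1).
\end{equation}

Mark times as in the previous proof, and condition on the first marked time being $j\le m'$. A balanced law gives mass $O(\epsilon^d)$ to any set of diameter $O(\epsilon)$. So the conditional law at time $j$ is balanced and has a density bounded by $C/\epsilon$, whose squared $L^2$ norm is then also at most $C/\epsilon$. Iterating \eqref{e:Nash} and using the Cauchy--Schwarz inequality,
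\[
\Prob(\rho_{2m'}\le R\epsilon)\le(1-\theta)^{m'}+\bigl(2R\,(Cb^{m'}+2\kappa+\epsilon)\bigr)^{1/2}.
\]
Choose $\kappa$ small, then $m'$ large, and set $m=2m'$.

\emph{Step 2: The next $k_0$ steps.} The distance from $g_i(Y_n)$ to $\{0,1\}$ is at least $p_{\min}\rho_n$. Suppose $\rho_m>R\epsilon$ and $\abs{\xi_{m+k}}\le R_0$ for $1\le k\le k_0$. By induction there is no wrap at time $m+k$, and $\rho_{m+k}>(p_{\min}^kR-kR_0)\epsilon\ge0$, for these $k$. So a wrap in $(m,m+k_0]$ has probability at most $\eta/2$.

\emph{Step 3: Later times.} By the logarithmic moment, $N_*\Prob(\abs{\xi_1}>\epsilon^{-1/2})\to0$. We may thus discard the event that $\abs{\xi_n}>\epsilon^{-1/2}$ for some $n\le N_*$. If the first wrap after time $m$ occurs at time $m+k\le N_*$, then \eqref{e:track} shows that the interval $g_{m,m+k}([0,1])$ comes within $\sqrt\epsilon/(1-p)$ of $\{0,1\}$. The possible values of this interval tile $[0,1]$. Each has length at most $p^k$, and occurs with probability equal to its length. So this event has probability at most $2p^k+2\sqrt\epsilon/(1-p)$. The sum over $k_0<k\le N_*$ is at most $\eta/4+o(1)$, which finishes the proof.
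\end{proof}

\section{Dissipation Time Bounds.}\label{s:dis}

We return to a cube map $\varphi$. In this section functions are real, $\norm\cdot$ is the $L^2$ norm, and gradients are taken in the open cube. Let $\mathcal N(n)$ be the norm of $T_*^n$ on $\dot L^2$. By duality, $\tdis(\delta)$ is the first $n$ with $\mathcal N(n)\le\delta$. We need an $L^2$ version of Lemma~\ref{l:stable}.

\begin{lemma}\label{l:L2}
For every $\eta>0$ there is $\kappa\in(0,\eta]$ such that $\norm{T_*^nf-U_*^nf}\le\eta$ for all $n$, whenever $\norm f\le1$ and $\norm{\nabla f}\le\kappa/\epsilon$.
\end{lemma}

\subsection{Proof of Theorem~\ref{t:dis}.}
By \eqref{e:CLT}, it suffices to find for each $\eta>0$ a constant $C$ with
\begin{equation}\label{e:norm}
\mathcal N(n+C)\le F_{\epsilon^d}(n)^{1/2}+3\eta,\qquad
\mathcal N(n)\ge F_{\epsilon^d}(n+C)^{1/2}-\eta .
\end{equation}
Take $\kappa$ from Lemma~\ref{l:L2}.

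\emph{Step 1: The upper bound.} We first remove the high frequencies by Fourier splitting, as in \cite{FI,ILN}. Let $f\in\dot L^2$ have norm $1$, and put $f_j=T_*^jf$. Using \eqref{e:Fourier} with $\kappa/(7d)$ in place of $\kappa$,
\[
\norm{f_{j+1}}^2\le\norm{f_j}^2-(1-b)\norm{P_HU_*f_j}^2\le\norm{f_j}^2-(1-b)\norm{P_Hf_{j+1}}^2 .
\]
Hence $\norm{P_Hf_j}\le\eta$ for some $j\le C=\lceil(1-b)^{-1}\eta^{-2}\rceil$. The function $g=P_Lf_j$ has mean zero, $\norm g\le1$ and $\norm{\nabla g}\le\kappa/\epsilon$. So $\norm{f_{n+C}}\le\norm{U_*^ng}+2\eta$.

Let $\bar g_s$ be the mean of $g$ on $\cyl_s$. Since $g$ has mean zero, $U_*^ng=\sum_{\abs s=n}p_s(g\circ\psi_s-\bar g_s)$. If $p_s<\epsilon^d$, then $\cyl_s$ has side less than $\epsilon$, and we apply the Poincar\'e inequality to that term. This gives
\[
\norm{U_*^ng}\le\sum_{p_s\ge\epsilon^d}p_s\norm{g\circ\psi_s}+\epsilon\sum_{p_s<\epsilon^d}p_s\norm{(\nabla g)\circ\psi_s}\le F_{\epsilon^d}(n)^{1/2}+\kappa .
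\]
The last step uses the Cauchy--Schwarz inequality and the identity $\sum_sp_s\norm{v\circ\psi_s}^2=\norm v^2$. This proves the first part of \eqref{e:norm}.

\emph{Step 2: The lower bound.} Fix $v\in C_c^\infty((0,1)^d)$ with mean zero and norm $1$. Let $\Lambda=(\norm{\nabla v}/\kappa)^d$ and $q=F_{\Lambda\epsilon^d}(n)$, which we may assume is positive. Define $f=q^{-1/2}v\circ\psi_s^{-1}$ on each $\cyl_s$ with $\abs s=n$ and $p_s\ge\Lambda\epsilon^d$, and $f=0$ elsewhere. Then $f\in\dot L^2$, $\norm f=1$, $\norm{\nabla f}\le\kappa/\epsilon$, and $U_*^nf=q^{1/2}v$. Lemma~\ref{l:L2} gives $\mathcal N(n)\ge q^{1/2}-\eta$, and \eqref{e:Fshift} gives the second part of \eqref{e:norm}.\qed

\subsection{Regular data in $L^2$ (Lemma~\ref{l:L2}).}
\begin{proof}[Proof of Lemma~\ref{l:L2}]
For real $a,a'$ we have $(a-a')^2\le2\bigl|a\abs a-a'\abs{a'}\bigr|$. For $g\in H^1((0,1)^d)$, apply \eqref{e:BV} to $g\abs g$ and use $V\le2V^\circ$. For translations of the torus this gives
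\[
\norm{g(\cdot-v)-g}^2\le4\abs v\,V^\circ(g\abs g)\le8d\,\abs v\,\norm g\,\norm{\nabla g}.
\]
By \eqref{e:U} and Jensen's inequality, $\norm{\nabla U_*^kf}\le r^k\norm{\nabla f}$. Now \eqref{e:Duhamel} yields
\[
\norm{T_*^nf-U_*^nf}\le\sum_{k\ge1}\E\min\bigl\{2,(8d\kappa r^k\abs\zeta)^{1/2}\bigr\}.
\]
As for $e(\kappa)$, the right side tends to $0$ with $\kappa$.
\end{proof}

\appendix
\section{Bernoulli Maps with Nonlinear Branches.}\label{s:nonlinear}

The proofs of \eqref{e:compare} and of the upper bound in \eqref{e:box} use two properties of the measure preserving map $\varphi$. One is Lemma~\ref{l:seed}. The other is the estimate
\begin{equation}\label{e:general}
V(U_*^nf)\le A\,r^nV(f)\qquad\text{for some }A<\infty,\ r<1,
\end{equation}
where the value of $A$ affects only the constants. For Gaussian noise Lemma~\ref{l:seed} holds for every map. The proof of \eqref{e:LY} gives \eqref{e:general} whenever the $\psi_i$ are $C^1$ embeddings with constant Jacobians that are $r$-Lipschitz in the maximum norm. So, for Gaussian noise, these two results hold for all such Bernoulli maps, whatever the shape of their cylinder sets.

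On the circle we obtain the sharp result for nonconstant Jacobians and all admissible noise.

\begin{proposition}
Let $d=1$, and let the inverse branches $\psi_i\colon[0,1]\to E_i$ be $C^2$ bijections with $0<\abs{\psi_i'}<1$ and $\sum_i\abs{\psi_i'}=1$. Let $\ell_n$ be the length of the longest cylinder set of order $n$. Then $\chi=-\lim n^{-1}\ln\ell_n$ exists, and $\tmix(\delta)=\abs{\ln\epsilon}/\chi+O(1)$ for every admissible noise and every $\delta\in(0,1)$.
\end{proposition}

\begin{proof}
We use two classical facts about such maps (see \cite{HK} and \cite[Chapter 3]{Baladi}). They have a spectral gap on functions of bounded variation, which is \eqref{e:general}. They also have bounded distortion: $\abs{\psi_s''}\le C\abs{\psi_s'}$ for all words $s$.

Away from finitely many points, $\varphi$ agrees with a Lipschitz map of the circle. Since it preserves $\pi$, it sends a short arc $B$, up to a finite set, onto an arc $B'$ that is at least as long. This replaces Lemma~\ref{l:cut}. The proof of Lemma~\ref{l:seed} then applies with $G'=\varphi(G_n)$ and with $\min_{i,x}\abs{\psi_i'(x)}$ in place of $p_{\min}$. Thus \eqref{e:compare} holds.

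Bounded distortion gives $C^{-1}\ell_n\ell_k\le\ell_{n+k}\le C\ell_n\ell_k$. By Fekete's lemma $\chi$ exists, and $\ell_ne^{\chi n}$ is bounded above and below. Bounded distortion also gives $V(U_*^n\I_{\cyl_s})\le C$ for $\abs s=n$. A grid interval is a union of cylinder sets of order $n$, apart from a fraction at most $4\ell_n/\epsilon$ of its length. Hence $D_\epsilon(n+k)\le4\ell_n/\epsilon+Cr^k$. Conversely, if $\ell_n\ge2\epsilon$, then some cylinder set of order $n$ contains a grid interval, and so $D_\epsilon(n-l)\ge1-\ell_l$ for $l\le n$. These two bounds and \eqref{e:compare} prove the proposition.
\end{proof}

\end{document}
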